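\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\ep}{\epsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\lo}{{\rm lo}}
\newcommand{\hi}{{\rm hi}}
\newcommand{\ini}{{\rm in}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\G}{\mathsf G}
\newcommand{\vt}{\vartheta}

\title[Stability of 3D Couette flow past a body]{Nonlinear stability and attainability of 3D Couette flow past a body under critical low-frequency control}
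\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Navier--Stokes equations outside a rigid body that translates
in an unbounded three-dimensional Couette flow. For small shear and slip
Reynolds numbers, and for small data in a space containing $L^1\cap H^1$,
we prove that the solution is global, unique and asymptotically stable.
If the slip velocity is eventually constant or periodic, the solution
converges to a steady or periodic flow. This solves Finn's starting problem
for a body in shear at small Reynolds numbers. The convergence rate in
$L^p$, $5<p<\infty$, is $t^{-1/2+5/(2p)}$. When the slip is streamwise and
the limiting flow exerts a lift, this rate is exact, and the energy of the
disturbance grows like $t^{3/2}$. The proof adapts the endpoint
low-frequency control and the two-level Duhamel formula that Chen, Yang and
Yu introduced on $\mathbb T\times\R^2$, and couples them to a damped
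exterior Stokes problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and previous results}

Consider a rigid body that translates, without rotating, in a viscous
incompressible fluid which is in Couette flow at infinity. We attach the
frame to the body, and take its size and its viscous time as units. The body
is the closure $K\subset\{|\bx|\le1\}$ of a smooth bounded domain, and
$\Omega=\R^3\setminus K$ is assumed connected. With $\bx=(x,y,z)$, the
velocity satisfies
\[
 \pt v-\Delta v+v\cdot\nabla v+\nabla\mathsf p=0,\quad
 \nabla\cdot v=0\quad\text{in }\Omega,\qquad v|_{\partial\Omega}=0,
\]
and approaches $U=V(t)+\ep^2ye_1$ at infinity. Here $\ep^2>0$ is the shear
Reynolds number. The prescribed slip velocity $V(t)\in\R^3$ is the
undisturbed velocity at the position of the body, relative to the body.
The field $\pt U+U\cdot\nabla U$ is constant in space, hence a gradient. So
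$u=v-U$ solves, with a different pressure,
\begin{equation}\label{eq:pert}
 \pt u-\Delta u+Au+u\cdot\nabla u+\nabla\mathsf p=0,\quad\nabla\cdot u=0,
 \qquad Au:=U\cdot\nabla u+\ep^2u_2e_1 .
\end{equation}
We always extend $u$ by $-U$ to $K$. Our questions are whether small
disturbances die out, and whether the flow becomes steady once the slip is
held constant. For $\ep=0$ the second question is the starting problem of
Finn \cite{Finn}.

Three linear effects determine the answer. They are already visible without
the body, in terms of the frequency $\xi=(k,\eta,\ell)$ dual to $\bx$.

\emph{Shear and diffusion.}
A Fourier mode transported by $U$ decays on the time scale $r^{-2}$, where
\begin{equation}\label{eq:r}
 r=r(\xi):=|\xi|+(\ep^2|k|)^{1/3}.
\end{equation}
There is no spectral gap in any direction. For $t\gg\ep^{-2}$ a point
disturbance spreads over $|x|\lesssim\ep^2t^{3/2}$ and
$|y|,|z|\lesssim t^{1/2}$. The volume $t^{5/2}$ of this region explains the
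number $5$ in our rates.

\emph{Lift-up and the wake.}
At $k=0$, and for $V=0$, the linearized equations give
\begin{equation}\label{eq:liftup}
 \hat u_1(t)=e^{-t|\xi|^2}\bigl(\hat u_1(0)-\ep^2t\,\hat u_2(0)\bigr),
\end{equation}
which is the lift-up effect \cite{EP,Landahl}. The linearized evolution on
$\R^3$ is therefore not uniformly bounded in $L^2$. A body is a permanent
source, and the time integral of \eqref{eq:liftup} has the singularity
$\ep^2|\xi|^{-4}$. The resulting wake can have an infinite Dirichlet
integral.

\emph{Oblique waves.}
When $|\ell|\sim|k|\ll|\eta|$, the Orr mechanism first amplifies $u_2$, and
lift-up then acts on the amplified wave. At these frequencies $u_3$ can be
as large as $u_1$. The flow does not separate into a small roll and a large
streak, as it does when $x$ is periodic.

For a uniform stream, the starting problem was studied by Heywood
\cite{Heywood72} and solved at small Reynolds number by
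Galdi--Heywood--Shibata \cite{GHS}. Stability is proved in \cite{Shibata},
and further results on attainability are in \cite{HM,Takahashi}. Rotating
bodies and time-dependent rigid motions are treated in
\cite{GS,HS,Hishida}. In all these problems the background flow is a rigid
motion. It supplies no energy to the disturbance, and the linearized
evolution is a contraction in $L^2$. A shear flow does supply energy.
Local-in-time theories that allow a linearly growing drift are given in
\cite{HiSa,GHH}.

The force on a small body in shear has been computed by matched
asymptotics, beginning with Saffman's steady lift \cite{Saffman}.
Time-dependent versions appear in \cite{MBA,AM,CMM}. These computations
take the existence and long-time behavior of the flow for granted. We know
of no earlier global-in-time result for \eqref{eq:pert} with $\ep\ne0$.

Without a body, the stability of three-dimensional Couette flow on
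$\mathbb T\times\R\times\mathbb T$ is treated in \cite{BGM,WZ}. Unbounded
streamwise directions in two dimensions are treated in \cite{AB,LLZ}. The
work closest to ours in method is that of Chen--Yang--Yu \cite{CYY} on
$\mathbb T\times\R^2$. They place the transverse zero mode in
$\dot B^{-2}_{2,\infty}$, a space that characterizes bounded lift-up and
also contains the divergence of the quadratic stress. They then insert the
roll equation into the streak equation before estimating any time integral.
We carry these two ideas over to the exterior problem.

\subsection{Main results}

Put $\kappa=(k^2+\ell^2)^{1/2}$, $\bar r=\min\{r,1\}$ and
$w=r^{-2}+\ep^2r^{-4}$. For $a\in\mathbb C^3$ define
\begin{equation}\label{eq:modulus}
 q(a)=\kappa^2a_2-\eta(ka_1+\ell a_3),\qquad
 \varpi(a)=\ell a_1-ka_3,\qquad
 |a|_\xi=\frac{r|q(a)|}{\kappa}+\frac{|\varpi(a)|}{\kappa w}.
\end{equation}
For a solenoidal field, $q(\hat u)$ and $\varpi(\hat u)$ represent
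$-\Delta u_2$ and the second component of the vorticity. Write
$u=u^\lo+u^\hi$, where $\hat u^\lo=\hat u\mathbf 1_{|\xi|\le1}$. For
$0\le\beta\le1$, let $X^\beta$ be the space of real solenoidal fields on
$\R^3$ with $\hat u\in L^1_{\rm loc}$ and
\[
 \|u\|_{X^\beta}:=\sup_\xi\frac{|\hat u(\xi)|_\xi}{\bar r^{2\beta}(1+r)^2}
 +\|u^\hi\|_{H^1}<\infty ,
 \qquad X:=X^0 .
\]
By Lemma~\ref{lem:modulus} and \eqref{eq:shell} below, uniformly in
$0<\ep\le1$,
\[
 \|u\|_{X^\beta}\le C\|u\|_{L^1\cap H^1},\qquad
 \|u\|_{L^6}+\sup_\bx\|u\|_{H^1(\bx+B)}\le C\|u\|_X,\qquad B:=\{|\bx|<2\}.
\]
In particular, fields in $X$ vanish at infinity in the $L^6$ sense.

\begin{Def}\label{def:sol}
A \emph{test field} is a compactly supported solenoidal
$\varphi\in H^1(\R^3)$ that vanishes on $K$. A \emph{solution} of
\eqref{eq:pert} is a field $u\in C([0,\infty);H^1_{\rm loc})$ such that
$u=-U$ on $K$,
\[
 \sup_{t\le T}\|u(t)\|_X+\|\pt u\|_{L^2((0,T)\times B)}<\infty
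 \quad\text{for all }T,
\]
and, for every test field, in the sense of distributions in $t$,
\[
 \frac d{dt}\int u\cdot\varphi+\int\nabla u:\nabla\varphi
 +\int(Au+u\cdot\nabla u)\cdot\varphi=0 .
\]
\end{Def}

The force $F(t)$ on the body is the integral of the normal stress.
Equivalently,
\begin{equation}\label{eq:force}
 F\cdot e=-\int_\Omega\bigl((\pt v+v\cdot\nabla v)\cdot\psi
 +\nabla v:\nabla\psi\bigr),
\end{equation}
where $\psi\in C_c^\infty(B)$ is solenoidal and equals the constant vector
$e$ near $K$.

The first theorem gives global solutions. The second shows that they forget
their initial data.

\begin{Thm}\label{thm:global}
There are $c_0,C>0$, depending only on $K$, with the following property.
Let $u_\ini\in X$ equal $-U(0)$ on $K$, and suppose that
\[
 \delta:=\ep^2+\|V\|_{W^{1,\infty}(0,\infty)}+\|u_\ini\|_X\le c_0 .
\]
Then \eqref{eq:pert} has exactly one solution with $u(0)=u_\ini$, and
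$\sup_{t\ge0}\|u(t)\|_X\le C\delta$.
\end{Thm}

\begin{Thm}\label{thm:stab}
Fix $0<\alpha<\frac12$ and $0\le\beta<1$. There are $c_1,C>0$, depending
only on $K,\alpha,\beta$, with the following property. Let $u,u'$ be two
solutions with the same $\ep$ and $V$, each with $\delta\le c_1$, and let
$F,F'$ be their forces. Put $\tilde u=u-u'$ and suppose that
$d:=\|\tilde u(0)\|_{X^\beta}<\infty$.
\begin{enumerate}
\item The velocity and the force satisfy
\begin{equation}\label{eq:local-decay}
 \sup_\bx\|\tilde u(t)\|_{H^1(\bx+B)}+\|\tilde u\|_{L^2(t,t+1;L^\infty)}
 +\|F-F'\|_{L^2(t,t+1)}\le Cd\,(1+t)^{-\alpha-\beta}.
\end{equation}
\item If $p\ge2$ and $\frac5{1+2\beta}<p<\frac3{1-2\alpha}$, then
\begin{equation}\label{eq:Lp-decay}
 \|\tilde u\|_{L^2(t,t+1;L^p)}
 \le C_pd\,(1+t)^{-\beta-\frac12+\frac3{2p}}(1+\ep^2t)^{\frac1p}.
\end{equation}
For $p\le6$ the same bound holds for $\|\tilde u(t)\|_{L^p}$.
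\end{enumerate}
\end{Thm}

\begin{Rem}
The slip velocity need not converge, and no relation between $|V|$ and $\ep$
is assumed. If $\tilde u(0)\in L^1\cap H^1$, every $\beta<1$ is allowed.
Taking $\alpha$ close to $\frac12$ and $\beta$ close to $1$ gives local
decay at any rate below $t^{-3/2}$, and decay in $L^2$ at any rate below
$t^{-1/4}$. The smallness required depends on the rate chosen.
\end{Rem}

The next theorem answers the starting problem.

\begin{Thm}\label{thm:start}
Fix $0<\alpha<\frac12$. There are $c_2,C>0$, depending only on $K$ and
$\alpha$, with the following property. Suppose that $\delta\le c_2$ and that
$V(t+T)=V(t)$ for $t\ge t_0$, where $T>0$. Then there is a $T$-periodic
solution $u_\infty$ on $[t_0,\infty)$, with $\|u_\infty(t)\|_X\le C\delta$,
which depends neither on $u_\ini$ nor on the values of $V$ before $t_0$.
The bounds of Theorem~\ref{thm:stab} hold for $u-u_\infty$, with $\beta=0$,
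$d=\delta$, and $t-t_0$ in place of $t$ on the right. In particular,
\begin{equation}\label{eq:start-rate}
 \|u-u_\infty\|_{L^2(t,t+1;L^p)}\le C_p\delta\,(1+t-t_0)^{-\frac12+\frac5{2p}},
 \qquad 5<p<\tfrac3{1-2\alpha}.
\end{equation}
If $V$ is constant for $t\ge t_0$, then $u_\infty$ is steady.
\end{Thm}

When the limiting flow exerts a lift, this rate cannot be improved.

\begin{Thm}\label{thm:sharp}
In Theorem~\ref{thm:start}, suppose that $u_\ini\in L^1\cap H^1$ and that
$V(t)=V_1e_1$ is constant for $t\ge t_0$. Suppose also that the force $F$ of
$u_\infty$ satisfies $(F_2,F_3)\ne0$. Then $\nabla u_\infty\notin L^2$. There
are $c,C>0$, depending on the solution and on $p$, such that for large $t$
\[
 \|u(t)-u_\infty\|_{L^p}\ge c\,t^{-\frac12+\frac5{2p}}\quad(5<p\le\infty),
 \qquad c\,t^{3/2}\le\|u(t)\|_{L^2}^2\le C\,t^{3/2}.
\]
\end{Thm}

\begin{Rem}\label{rem:lift}
The hypothesis on $F$ holds if $\ep^2\ll|V_1|\ll1$ and $e_1$ is not an
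eigenvector of the Stokes resistance matrix of $K$; see
Lemma~\ref{lem:stokes}. An example is a prolate spheroid whose axis is
neither parallel nor perpendicular to $e_1$ \cite{HB}.
\end{Rem}

\begin{Rem}
All these results concern small Reynolds numbers and prescribed
translations. We do not treat a freely moving body or the endpoints
$\alpha=\frac12$ and $\beta=1$, and we do not compute the force.
\end{Rem}

\subsection{Main ideas of the proof}

The argument has three parts. The first two extend the ideas of \cite{CYY}
from the zero mode to all frequencies. The third deals with the boundary.

\emph{An endpoint norm dictated by lift-up.}
We solve for $\Delta u_2$ and insert the result into the equation for the
second vorticity component. This gives the two-level formula
\eqref{eq:two-level}, a form of Kelvin's classical solution in which one
integral contains both the lift-up and the Orr amplification. The weights in
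\eqref{eq:modulus} are chosen to absorb exactly that integral. At $k=0$ and
$|\xi|\le\ep$ they ask two more powers of $|\xi|$ from the roll than from
the streak, as $\dot B^{-2}_{2,\infty}$ does relative to $L^2$ in
\cite{CYY}. Measured by $|\cdot|_\xi$, the linearized flow on $\R^3$ decays
like $e^{-ctr^2}$, with no transient factor.

\emph{Compatibility with the quadratic stress.}
A force is admissible if $|\hat g|_\xi\lesssim r^2$ at low frequencies. This
includes the force exerted by the body. It also includes $u\cdot\nabla u$
for $u\in X$, although $u$ may have infinite energy. The reason is that each
derivative in $\nabla\cdot(u\otimes u)$ is paired with a component of
matching size. Supremum norms on the Fourier side go back to \cite{LJS,CK}
in the unsheared case.

\emph{Separating the boundary from the shear.}
We write $u=h^\sharp+u^\flat$. The field $h^\sharp$ carries the boundary
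condition. It solves an exterior Stokes problem with an artificial damping
$\mu h^\sharp$ and no shear, so energy estimates control it. The field
$u^\flat$ solves the sheared problem on $\R^3$, and its forcing restores the
damping and the shear terms. It returns to the body with relative size
$O(\mu^{1/2}|\log\mu|)$, so a Neumann series corrects the boundary values.
This is a version of the method of reflections \cite{HB}. Adding and
subtracting a damping term is familiar from \cite{GMM}. The construction
needs no resolvent analysis in $\Omega$.

Section~\ref{sec:frame} introduces the space-time norms, states four
propositions, and derives the theorems from them. Section~\ref{sec:whole}
treats the linear problem on $\R^3$, Section~\ref{sec:nonlinear} the
nonlinear term, and Section~\ref{sec:energy} the boundary. Uniqueness and
the wake are the subjects of Appendices~\ref{app:unique} and~\ref{app:wake}.

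\section{Functional framework and proof of the main results}\label{sec:frame}

\subsection{Notation and auxiliary operators}

\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em,itemsep=0.4\baselineskip]
\item \emph{Conventions.}
We set $\hat f=\int e^{-i\bx\cdot\xi}f$, $m=(1+r)^2$ and
$P(\xi)=I-\xi\otimes\xi/|\xi|^2$. The Leray projection on $\R^3$ is
$\mathbb P$. Suprema are essential suprema. Unless stated otherwise, $C$ and
$c$ depend only on $K,\alpha,\beta$, while $C_\mu$ may also depend on the
parameter $\mu$ introduced below.

\item \emph{Dyadic shells.}
The function $r$ is even and subadditive, and
$|\xi|\le r\le2\max\{|\xi|,\ep\}$. The shell $\Sigma_\rho=\{\rho/2<r\le\rho\}$
has measure at most $8\rho^2\min\{\rho,\ep^{-2}\rho^3\}$. Hence, for
$1\le p\le\infty$ and its conjugate exponent $p'$,
\begin{equation}\label{eq:shell}
 \int_{\Sigma_\rho}w\le C\rho,\qquad
 \|w\|_{L^{p'}(\Sigma_\rho)}\le C\rho^{1-\frac3p}(1+\ep^2\rho^{-2})^{\frac1p}.
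\end{equation}
Sums over $\rho$ are always dyadic.

\item \emph{Solenoidal cutoff.}
Fix $\chi\in C_c^\infty(B)$ equal to $1$ near $\{|\bx|\le1\}$, and put
\[
 \cE\varphi=\chi\varphi+\nabla\chi\times\int_0^1\tau\,\varphi(\tau\bx)\times\bx\,d\tau .
\]
Then $\cE:H^j(B)\to H^j_0(B)$ is bounded for $j=0,1,2$, and
$\cE\varphi=\varphi$ near $K$. If $\varphi$ is solenoidal, the integral is a
vector potential of $\varphi$, so $\cE\varphi$ is solenoidal.
\end{enumerate}

\subsection{Weighted norms}

Let $0\le\alpha<\frac12$, $0\le\beta<1$ and $\ep^2\le\mu\le1$, and assume
$|V|\le1$. Define
\[
 \theta(t,r)=(1+\mu t)^{-\beta}\bigl(1+t\min\{r^2,\mu\}\bigr)^{-\alpha},
 \qquad \vt(t)=(1+\mu t)^{-\alpha-\beta}.
\]
These weights satisfy
\begin{equation}\label{eq:theta}
 \vt\le\theta\le\vt\,(1+\mu^{1/2}/r)^{2\alpha},\qquad
 \theta(t,r')\le\theta(t,r)(1+r/r')^{2\alpha}.
\end{equation}
Since $2\alpha<1$, \eqref{eq:shell} gives
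\begin{equation}\label{eq:L1}
 \int_{|\xi|\le1}w\,m\,\theta\,d\xi\le C\vt .
\end{equation}
For a Banach space $Z$, put
\[
 \|u\|_{L^\infty_\vt Z}=\sup_t\frac{\|u(t)\|_Z}{\vt(t)},\qquad
 \|u\|_{L^2_\vt Z}=\sup_t\frac1{\vt(t)}
 \Bigl(\mu\int_t^{t+1/\mu}\|u\|_Z^2\Bigr)^{1/2}.
\]
We have $\vt(s)\le\vt(t)(1+\mu|t-s|)^{3/2}$. Splitting time into intervals
of length $1/\mu$ therefore shows that, uniformly in $\mu$,
\begin{equation}\label{eq:window}
 \|u\|_{L^2_\vt Z}\simeq\sup_t\frac{[\,\|u\|_Z](t)}{\vt(t)},\qquad
 [\phi](t)^2:=\mu\int_0^te^{-\mu(t-s)}\phi(s)^2\,ds .
\end{equation}
The norms for solutions, forces and boundary data are
\begin{align*}
 \|u\|_\cX&=\sup_{t,\xi}\frac{|\hat u|_\xi}{m\theta}
 +\|u^\hi\|_{L^\infty_\vt H^1}+\|\nabla u^\hi\|_{L^2_\vt L^6}
 +\|\pt u\|_{L^2_\vt L^2(B)},\\
 \|g\|_\cY&=\sup_{t,\xi}\frac{|\hat g|_\xi}{r^2m\theta}+\|g^\hi\|_{L^2_\vt L^2},\\
 \|h\|_\cH&=\|h\|_{L^2_\vt H^2(B)}+\|\pt h\|_{L^2_\vt L^2(B)} .
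\end{align*}
Here $\hat u$ and $\hat g$ are locally integrable, and $u$ and $h$ are
solenoidal. We write $\cX_0,\cY_0,\cH_0$ when $\alpha=\beta=0$. These spaces
contain $\cX,\cY,\cH$. The trace inequality on unit time intervals gives
\begin{equation}\label{eq:trace}
 \|h\|_{L^\infty_\vt H^1(B)}\le C\mu^{-1/2}\|h\|_\cH .
\end{equation}

\subsection{Closure estimates and proof of the main results}

The first proposition concerns the linear problem
\begin{equation}\label{eq:lin}
 \pt u-\Delta u+Au+\nabla\mathsf p=g\ \text{ in }\Omega,\qquad
 \nabla\cdot u=0,\qquad u=u_*\ \text{ on }K,\qquad u(0)=u_\ini,
\end{equation}
understood as in Definition~\ref{def:sol}.

\begin{Prop}\label{prop:lin}
Given $\alpha,\beta$, there are $\mu,c_*,C>0$ such that the following holds
if $\ep^2+\|V\|_{L^\infty}\le c_*$. There is a linear map $\mathsf L$ that
sends each $(u_\ini,u_*,g)\in X\times\cH_0\times\cY_0$ with $u_\ini=u_*(0)$
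on $K$ to a solution $u$ of \eqref{eq:lin}. Both for the exponents
$(\alpha,\beta)$ and for $(0,0)$,
\[
 \|u\|_\cX\le CD,\qquad D:=\|u_\ini\|_{X^\beta}+\|u_*\|_\cH+\|g\|_\cY ,
\]
and for every $\beta'\in[0,1]$,
\begin{equation}\label{eq:refined}
 |\hat u(t,\xi)|_\xi\le Cm\Bigl(\bar r^{2\beta'}e^{-ctr^2}\|u_\ini\|_{X^{\beta'}}
 +\theta\min\{1,(1+t)r^2\}\,D\Bigr).
\end{equation}
\end{Prop}

\begin{Prop}\label{prop:bil}
One has
$\|u\cdot\nabla v\|_\cY+\|v\cdot\nabla u\|_\cY\le C_\mu\|u\|_{\cX_0}\|v\|_\cX$.
For time-independent $u,v\in X$,
\begin{equation}\label{eq:bil-static}
 \|u\cdot\nabla v\|_{H^{-1}}
 +\sup_\xi\frac{|\widehat{u\cdot\nabla v}|_\xi}{r^2m}\le C\|u\|_X\|v\|_X .
\end{equation}
\end{Prop}

\begin{Prop}\label{prop:unique}
Two solutions of \eqref{eq:pert} with the same $\ep$, $V$ and initial datum
coincide.
\end{Prop}

\begin{Prop}\label{prop:wake}
Let $u$ be a steady solution with $V=V_1e_1$ and force $F$. Put
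$\xi^L=(k/L^3,\eta/L,\ell/L)$. As $L\to\infty$, the function
$L^{-4}\hat u_1(\xi^L)$ converges in $L^2_{\rm loc}(\{\ell\ne0\})$ to a
continuous function $\Psi$, and
\[
 \Psi(0,\eta,\ell)=\frac{\ep^2\ell(\ell F_2-\eta F_3)}{(\eta^2+\ell^2)^3}.
\]
\end{Prop}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Take $\alpha=\beta=0$. Since $\|U\|_{\cH_0}\le C\delta$,
Propositions~\ref{prop:lin} and~\ref{prop:bil} show that
\begin{equation}\label{eq:fixed}
 u\longmapsto\mathsf L(u_\ini,-U,-u\cdot\nabla u)
\end{equation}
is a contraction on a ball of radius $C\delta$ in $\cX_0$ when $\delta$ is
small. The fixed point is a solution. By continuity in $H^1_{\rm loc}$ and
weak lower semicontinuity, the bound in $X$ holds for every $t$. Uniqueness
is Proposition~\ref{prop:unique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Take the $\mu$ and $\mathsf L$ that belong to $(\alpha,\beta)$. By
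uniqueness, $u$ and $u'$ are the fixed points of \eqref{eq:fixed} for this
choice, with $\cX_0$ norms at most $Cc_1$. So $\tilde u$ solves the linear
equation
\[
 \tilde u=\mathsf L\bigl(\tilde u(0),0,-u\cdot\nabla\tilde u-\tilde u\cdot\nabla u'\bigr).
\]
For small $c_1$ the right side is a contraction in $\tilde u$, both on
$\cX_0$ and on $\cX\subset\cX_0$. The two fixed points coincide, and hence
\begin{equation}\label{eq:diff}
 \|\tilde u\|_\cX\le Cd .
\end{equation}
By Lemma~\ref{lem:modulus} and \eqref{eq:L1},
$\|\tilde u^\lo\|_{W^{1,\infty}}\le Cd\vt$. Together with \eqref{eq:diff} and
\eqref{eq:force}, this proves \eqref{eq:local-decay}.

Next apply \eqref{eq:refined} with $\beta'=\beta$. Considering the cases
$(1+t)\bar r^2\le1$ and $(1+t)\bar r^2\ge1$ separately, we get
\begin{equation}\label{eq:diff-point}
 |\hat{\tilde u}(t,\xi)|_\xi\le Cd\,m\,\bar r^{2\beta}(1+t\bar r^2)^{-\alpha-\beta}.
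\end{equation}
The Hausdorff--Young inequality and \eqref{eq:shell} give
\[
 \|\tilde u^\lo(t)\|_{L^p}\le Cd\sum_{\rho\le2}
 \rho^{2\beta+1-\frac3p}(1+\ep^2\rho^{-2})^{\frac1p}(1+t\rho^2)^{-\alpha-\beta}.
\]
The terms decrease geometrically on both sides of $\rho=(1+t)^{-1/2}$,
because $2\beta+1>\frac5p$ and $2\alpha>1-\frac3p$. So the sum is bounded by
the right side of \eqref{eq:Lp-decay}. By \eqref{eq:diff}, $\tilde u^\hi$ is
$O(d(1+t)^{-\alpha-\beta})$ in $H^1$ and in $L^2(t,t+1;W^{1,6})$, which is
smaller. Sobolev embedding completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:start}]
By Theorem~\ref{thm:global} we may shift time and take $t_0=0$, at the cost
of a constant factor in $\delta$. The field $u^{(n)}=u(\cdot+nT)$ is the
solution with datum $u(nT)$, whose norm is at most $C\delta$. Apply
\eqref{eq:diff} and \eqref{eq:diff-point}, with $\beta=0$, to the pair
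$u^{(j)},u$ at times $t+nT$. The bounds are uniform in $j$. Thus $u^{(n)}$ is
a Cauchy sequence in $C([0,\infty);H^1_{\rm loc})$, its time derivative is
Cauchy in $L^2_{\rm loc}([0,\infty);L^2(B))$, and $\hat u^{(n)}(t)$ converges
almost everywhere. The limit $u_\infty$ is a $T$-periodic solution with
$\|u_\infty(t)\|_X\le C\delta$. Theorem~\ref{thm:stab} for the pair
$u,u_\infty$ gives the stated bounds.

The difference of two small $T$-periodic solutions is periodic and tends to
zero, so it vanishes. This proves that $u_\infty$ does not depend on the
data. If $V$ is constant, the same argument gives
$u_\infty(\cdot+\tau)=u_\infty$ for every $\tau>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Constants here may depend on the solution. The function $\Psi$ of
Proposition~\ref{prop:wake} is continuous and not identically zero. Choose
$\varphi$ with $\hat\varphi\in C_c^\infty(\{\ell\ne0\})$ and
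$\int\Psi\overline{\hat\varphi}\ne0$. Put
$\varphi_L(\bx)=\varphi(x/L^3,y/L,z/L)$. For large $L$,
\begin{equation}\label{eq:pair}
 \Bigl|\int u_{\infty,1}\overline{\varphi_L}\Bigr|
 =(2\pi)^{-3}\Bigl|\int\hat u_{\infty,1}(\xi^L)\overline{\hat\varphi(\xi)}\,d\xi\Bigr|
 \ge c_3L^4,\qquad \|\varphi_L\|_{L^{p'}}=CL^{5/p'} .
\end{equation}
Proposition~\ref{prop:wake} also gives
$\int\ell^2|\hat u_{\infty,1}|^2\ge cL^{-5}L^{-2}L^8$ for all large $L$. Thus
$\nabla u_\infty\notin L^2$.

Apply \eqref{eq:refined} to $u$, with $\alpha=\beta=0$ and $\beta'=1$, and
apply \eqref{eq:diff-point} to $u-u_\infty$. For $|\xi|\le1$ and large $t$
this gives
\[
 |\hat u(t)|\le Cw\min\{1,tr^2\},\qquad
 |\hat u(t)-\hat u_\infty|\le Cw\,(1+tr^2)^{-\alpha}.
\]
The first bound and \eqref{eq:shell} give $\|u(t)\|_{L^2}\le Ct^{3/4}$. On
the support of $\hat\varphi_L$ we have $r\simeq L^{-1}$ and $w\simeq L^4$.
Hence
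\[
 \Bigl|\int u_1(t)\overline{\varphi_L}\Bigr|\le CL^4\,\frac t{L^2},\qquad
 \Bigl|\int(u(t)-u_\infty)_1\overline{\varphi_L}\Bigr|
 \le CL^4\Bigl(\frac{L^2}t\Bigr)^{\alpha}.
\]
Take $L=Nt^{1/2}$ with $N$ large and fixed. The first inequality and
\eqref{eq:pair} give $\|u(t)-u_\infty\|_{L^p}\ge cL^{4-5/p'}=cL^{-1+5/p}$.
Now take $L=t^{1/2}/N$. The second inequality and \eqref{eq:pair} give
$\|u(t)\|_{L^2}\ge cL^{3/2}$.
\end{proof}

\section{Endpoint control in the whole space}\label{sec:whole}

This section treats the linear problem without the body,
\begin{equation}\label{eq:whole}
 \pt u-\Delta u+Au+\nabla\mathsf p=g,\qquad\nabla\cdot u=0\qquad\text{on }\R^3 .
\end{equation}
The null set $\{k=0\}$ is ignored throughout.

\subsection{The endpoint norm}

We first compare $|a|_\xi$ with the components of $a$. Put
\[
 w_2=\frac1{r|\xi|},\qquad w_3=\min\Bigl\{w,\frac1{r|\ell|}\Bigr\}.
\]

\begin{Lem}\label{lem:modulus}
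For every $a\in\mathbb C^3$ one has $|a|_\xi=|P(\xi)a|_\xi$ and
\begin{equation}\label{eq:mod-up}
 |a|_\xi\le Cr^2\Bigl(\frac{|a_1|}{1+\ep^2|\ell|r^{-3}}+|a_2|+|a_3|\Bigr).
\end{equation}
Moreover $w_2\le Cw_3\le Cw$. If $\xi\cdot a=0$, then
\begin{equation}\label{eq:mod-down}
 |a|\le Cw|a|_\xi,\qquad|a_2|\le w_2|a|_\xi,\qquad|a_3|\le Cw_3|a|_\xi .
\end{equation}
\end{Lem}

\begin{proof}
The first claim holds because $q(\xi)=\varpi(\xi)=0$. Since
$\ep^2|k|\le r^3$, we have
\[
 |k|(1+\ep^2|\ell|r^{-3})\le2\kappa,\qquad 1+\ep^2|\ell|r^{-3}\le r^2w .
\]
The first inequality bounds the term with $q$ in \eqref{eq:modulus}, and the
second bounds the term with $\varpi$. This proves \eqref{eq:mod-up}.

If $|\xi|\ge\ep$, then $r\le2|\xi|$. Otherwise $r^3\le8\ep^2|\xi|$. In both
cases $w_2\le8w$, and clearly $w_2\le1/(r|\ell|)$. For $\xi\cdot a=0$,
\begin{equation}\label{eq:invert}
 a_2=\frac q{|\xi|^2},\qquad a_1=\frac{\ell\varpi-k\eta a_2}{\kappa^2},\qquad
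 a_3=-\frac{k\varpi+\ell\eta a_2}{\kappa^2}.
\end{equation}
Hence $\kappa^2|a|^2=|\varpi|^2+|q|^2/|\xi|^2$, and the first two bounds in
\eqref{eq:mod-down} follow. Finally $|k|w\le2/r$, so
$|\ell a_3|\le|k||a_1|+|\eta||a_2|\le C|a|_\xi/r$.
\end{proof}

\subsection{The two-level representation}

Let $\cT=\pt-\ep^2k\partial_\eta+|\xi|^2+iV(t)\cdot\xi$. Eliminating the
pressure from \eqref{eq:whole} gives
\begin{equation}\label{eq:vector}
 \cT\hat u+\ep^2\hat u_2\Bigl(e_1-\frac{2k\xi}{|\xi|^2}\Bigr)=P\hat g .
\end{equation}
Equivalently, $Q=q(\hat u)=|\xi|^2\hat u_2$ and $W=\varpi(\hat u)$ solve the
Orr--Sommerfeld and Squire equations
\begin{equation}\label{eq:OS}
 \cT Q=q(\hat g),\qquad \cT W+\ep^2\ell|\xi|^{-2}Q=\varpi(\hat g).
\end{equation}
These are two components of the curl and the double curl of
\eqref{eq:whole}. They therefore hold whenever \eqref{eq:whole} is satisfied
against solenoidal fields in $C_c^\infty(\R^3)$.

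Put $\xi_s=(k,\eta+\ep^2ks,\ell)$ and $r_s=r(\xi_s)$. Define
\[
 \Lambda=\int_0^s|\xi_\tau|^2d\tau,\qquad I=\int_0^s|\xi_\tau|^{-2}d\tau,\qquad
 E=\exp\Bigl(-\Lambda-i\int_0^sV(t-\tau)\cdot\xi_\tau\,d\tau\Bigr).
\]
Let $S(t,t-s)a$ be the solution at time $t$ of \eqref{eq:whole} with $g=0$
and datum $\mathbb Pa$ at time $t-s$. We solve the first equation of
\eqref{eq:OS} along characteristics and insert the result into the second.
With $q$ and $\varpi$ evaluated on $\hat a(\xi_s)$ at the frequency $\xi_s$,
this gives
\begin{equation}\label{eq:two-level}
 Q=Eq,\qquad W=E\bigl(\varpi-\ep^2\ell\,I\,q\bigr).
\end{equation}
For $k\ne0$ the characteristics avoid the origin, and $\xi\mapsto\xi_s$
preserves measure. So among fields with locally integrable Fourier
transform, the only solution of \eqref{eq:whole} with $u(0)=a$ is
\[
 \G(a,g)(t):=S(t,0)a+\int_0^tS(t,t-s)g(t-s)\,ds .
\]

Call $M:(0,\infty)\to(0,\infty)$ \emph{moderate} if
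$M(\rho')\le C(\rho/\rho'+\rho'/\rho)^NM(\rho)$ for some $C$ and $N$.
Products of moderate functions are moderate. So is $\theta(t,\cdot)$,
uniformly in $t$ and $\mu$.

\begin{Lem}\label{lem:prop}
Let $M$ be moderate and $|\hat a|_\xi\le M(r)$. Then
\[
 |\widehat{S(t,t-s)a}|_\xi\le CM(r)e^{-csr^2},
\]
where $c$ is absolute and $C$ depends only on the constants of $M$.
\end{Lem}

\begin{proof}
With $\eta_s=\eta+\ep^2ks$, we have
$\Lambda=s\kappa^2+\frac s3(\eta^2+\eta\eta_s+\eta_s^2)$. Hence
\begin{equation}\label{eq:Lambda}
 \Lambda\ge\tfrac s6(|\xi|^2+|\xi_s|^2),\qquad
 \Lambda\ge\tfrac1{12}\ep^4k^2s^3\ge\tfrac1{12}\bigl(s(\ep^2|k|)^{2/3}-1\bigr).
\end{equation}
It follows that $|E|\le Ce^{-cs(r^2+r_s^2)}$. Also
$|r_s-r|\le\ep^2|k|s\le s\min\{r,r_s\}^3$, so
\[
 r_s/r\le1+sr^2,\qquad r/r_s\le1+sr_s^2 .
\]
Thus any fixed power of these ratios is absorbed by half of the exponent.

We claim that
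\begin{equation}\label{eq:I}
 \kappa I\le Cr^{-3}(1+sr^2).
\end{equation}
Integrating over the whole line gives $\kappa I\le\pi/(\ep^2|k|)$. This
proves the claim if $\ep^2|k|\ge|\xi|^3$. Otherwise $r\le2|\xi|$. If
$\ep^2|k|s\le|\xi|/2$, then $|\xi_\tau|\ge|\xi|/2$ on $[0,s]$, and
$\kappa I\le4s/|\xi|$. If not, $\kappa I\le\pi/(\ep^2|k|)\le2\pi s/|\xi|$.
In both cases $\kappa I\le Cs/r$, and \eqref{eq:I} follows.

By \eqref{eq:two-level}, with $w_s=w(\xi_s)$,
\[
 \frac{r|Q|}\kappa+\frac{|W|}{\kappa w}
 \le|E|\Bigl(\frac r{r_s}+\frac{w_s}w+\frac{\ep^2\kappa I}{r_sw}\Bigr)M(r_s).
\]
Since $\ep^2r^{-3}\le rw$, \eqref{eq:I} bounds the last fraction by
$C(r/r_s)(1+sr^2)$. The lemma follows.
\end{proof}

\subsection{Space-time estimates}

\begin{Lem}\label{lem:duhamel}
Let $M$ be moderate and $|\hat g|_\xi\le r^2M(r)\theta$. Then, uniformly in
$\mu$,
\[
 |\widehat{\G(0,g)}|_\xi\le CM(r)\,\theta\min\{1,tr^2\}.
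\]
\end{Lem}

\begin{proof}
Lemma~\ref{lem:prop} gives the bound
$CM(r)\int_0^tr^2e^{-csr^2}\theta(t-s,r)\,ds$. For $s\le t/2$ we use
$\theta(t-s,r)\le4\theta(t,r)$. Since $\beta<1$, the rest of the integral is
at most
\[
 r^2e^{-ctr^2/2}\int_0^{t/2}(1+\mu\tau)^{-\beta}d\tau
 \le Ctr^2e^{-ctr^2/2}(1+\mu t)^{-\beta}\le C\theta\min\{1,tr^2\}.
 \qedhere
\]
\end{proof}

High frequencies are estimated in $L^2$. Put $\omega=\min\{1,|\xi|\}^4$.

\begin{Lem}\label{lem:high}
Let $\mu$ be smaller than an absolute constant, and let $u=\G(a,g)$. Then
\begin{equation}\label{eq:high}
 \|u^\hi\|_{L^2_\vt H^2}+\mu^{1/2}\|u^\hi\|_{L^\infty_\vt H^1}
 \le C\bigl(\|a\|_X+\|\omega P\hat g\|_{L^2_\vt L^2}\bigr),
\end{equation}
\begin{equation}\label{eq:local}
 \|u\|_\cH\le C\bigl(\|\hat u^\lo\|_{L^\infty_\vt L^1}+\|u^\hi\|_{L^2_\vt H^2}
 +\|\mathbb Pg\|_{L^2_\vt L^2(B)}\bigr).
\end{equation}
\end{Lem}

\begin{proof}
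The vector $e_1-2k\xi/|\xi|^2$ has length one. By \eqref{eq:vector},
\[
 |\widehat{S(t,t-s)a}(\xi)|\le e^{-\Lambda+\ep^2s}|P\hat a|(\xi_s).
\]
Let $|\xi|\ge1$. Then $|\xi|\le(1+s)|\xi_s|$, so $1\le(1+s)^4\omega(\xi_s)$.
By \eqref{eq:Lambda} and $\ep^2\le\mu$,
\begin{equation}\label{eq:high-kernel}
 |\widehat{S(t,t-s)a}(\xi)|
 \le Ce^{-cs(1+|\xi|^2+|\xi_s|^2)}\,|\omega P\hat a|(\xi_s).
\end{equation}
For $a=0$, the Cauchy--Schwarz inequality in $s$ gives, with a smaller $c$,
\begin{align*}
 |\xi|^2|\hat u(t,\xi)|^2&\le C\int_0^te^{-cs}|\omega P\hat g|^2(t-s,\xi_s)\,ds,\\
 |\xi|^4|\hat u(t,\xi)|^2&\le C\int_0^te^{-cs}|\xi_s|^2e^{-cs|\xi_s|^2}
 |\omega P\hat g|^2(t-s,\xi_s)\,ds .
\end{align*}
Integrate in $\xi$ and change variables to $\zeta=\xi_s$. For $\mu\le c$, the
first line gives $\mu\|u^\hi(t)\|_{H^1}^2\le C[\,\|\omega P\hat g\|_{L^2}](t)^2$.
Integrate the second line also in time, with the weight of
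\eqref{eq:window}, and use $\int_0^\infty|\zeta|^2e^{-cs|\zeta|^2}ds=1/c$.
This gives $[\,\|u^\hi\|_{H^2}]\le C[\,\|\omega P\hat g\|_{L^2}]$.

For $g=0$, the same change of variables in \eqref{eq:high-kernel} gives
\[
 \sup_te^{ct}\|u^\hi\|_{H^1}^2+\int_0^\infty e^{ct}\|u^\hi\|_{H^2}^2\,dt
 \le C\|\omega|\xi|\hat a\|_{L^2}^2\le C\|a\|_X^2 .
\]
The last step uses that $\omega w$ is bounded. This proves \eqref{eq:high}.

The first two terms on the right of \eqref{eq:local} control $u$ in $H^2(B)$.
By \eqref{eq:vector},
\[
 \pt u=\Delta u-U\cdot\nabla u-\ep^2(e_1-2\nabla\Delta^{-1}\partial_x)u_2+\mathbb Pg .
\]
Since $U$ is bounded on $B$, this controls $\pt u$ as well.
\end{proof}

\begin{Cor}\label{cor:whole}
For $\mu$ as in Lemma~\ref{lem:high}, the field $u=\G(a,g)$ lies in
$C([0,\infty);H^1_{\rm loc})$ and
\[
 \|u\|_\cX+\|u\|_\cH\le C_\mu\bigl(\|a\|_{X^\beta}+\|g\|_\cY\bigr).
\]
\end{Cor}

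\begin{proof}
The pointwise part of the norm follows from Lemmas~\ref{lem:prop}
and~\ref{lem:duhamel}, because $\bar r^{2\beta}e^{-ctr^2}\le C\theta$. Then
\eqref{eq:mod-down} and \eqref{eq:L1} bound $\hat u^\lo$ in
$L^\infty_\vt L^1$. For $|\xi|\le1$ we have
$|P\hat g|\le Cr^2w\theta\|g\|_\cY$. By \eqref{eq:theta} and \eqref{eq:L1},
both $\|P\hat g^\lo\|_{L^1}$ and $\|\omega P\hat g^\lo\|_{L^\infty}$ are at
most $C\vt\|g\|_\cY$. Lemma~\ref{lem:high} gives the remaining bounds. The
proof of \eqref{eq:local} applies on every ball, which gives the continuity
in time.
\end{proof}

\section{Nonlinear interaction estimates}\label{sec:nonlinear}

\subsection{Convolution estimates}

To allow for the weight $\theta$, define
\[
 (\phi\circledast\psi)(\xi)=\int\phi(\zeta)\psi(\xi-\zeta)\,J^{2\alpha}\,d\zeta,\qquad
 J=1+\frac{r(\xi)}{r(\zeta)}+\frac{r(\xi)}{r(\xi-\zeta)} .
\]

\begin{Lem}\label{lem:conv}
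Uniformly in $\ep$,
\begin{equation}\label{eq:conv}
 w\circledast w\le Crw,\qquad w_2\circledast w\le C|\xi|^{-1},\qquad
 |\ell|\,(w_3\circledast w_3)\le C .
\end{equation}
If $r\le\ep$ and $|\ell|\ge\nu r$ with $\nu>0$, then, with $C$ depending on
$\ep$ and $\nu$,
\begin{equation}\label{eq:conv-gain}
 w_3*w\le Cr^{-2},\qquad w_3*w_3\le Cr^{-2/3}.
\end{equation}
\end{Lem}

\begin{proof}
Under $\xi\mapsto\ep\xi$, the function $r$ scales by $\ep$ and the three
weights scale by $\ep^{-2}$. So we may take $\ep=1$. Write
$\zeta=(k',\eta',\ell')$, $R=r(\xi)$ and $w(\rho)=\rho^{-2}+\rho^{-4}$.

On $\Sigma_\rho$ we have $|k'|\le\rho^3$ and $|\eta'|,|\ell'|\le\rho$. For
$r\le2$ we also have $w_3\le Cr^{-5/2}|\ell'|^{-1/2}$, by taking the geometric
mean of its two bounds. Therefore
\begin{equation}\label{eq:shell23}
 \int_{\Sigma_\rho}w_2\le C\rho^3,\qquad\int_{\Sigma_\rho}w_3\le C\rho^2
 \qquad(\rho\le2).
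\end{equation}
Split $\R^3$ into
\[
 Z_1=\{r(\zeta)<R/2\},\qquad Z_2=\{r(\xi-\zeta)<R/2\},\qquad
 Z_3=\R^3\setminus(Z_1\cup Z_2).
\]
On $Z_1$ we have $r(\xi-\zeta)\simeq R$ and $J\simeq R/r(\zeta)$, and
symmetrically on $Z_2$. On $Z_3$ we have $J\simeq1$ and
$r(\zeta)\simeq r(\xi-\zeta)\ge R/2$.

\emph{Step 1: the first bound.}
By \eqref{eq:shell},
\[
 w\circledast w\le Cw(R)\sum_{\rho\le R}\rho\,(R/\rho)^{2\alpha}
 +C\sum_{\rho\ge R/2}\rho\,w(\rho)\le CRw(R).
\]
For $R\ge1$ this is at most $C/R$, which implies the other two bounds in
\eqref{eq:conv}. From now on let $R\le1$. The shells $\rho\ge1$ then
contribute $O(1)$ to each convolution, so we sum only over $\rho\le1$.

\emph{Step 2: the second bound.}
By \eqref{eq:shell23}, the regions $Z_1$ and $Z_3$ contribute at most
\[
 CR^{-4}\sum_{\rho\le R}\rho^3(R/\rho)^{2\alpha}+C\sum_{\rho\ge R/2}\rho^{-1}
 \le C/R\le C/|\xi| .
\]
On $Z_2$ we have $w_2(\zeta)\le2/(R|\zeta|)$. The part of $Z_2$ with
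$|\zeta|\ge|\xi|/2$ contributes at most
$C(R|\xi|)^{-1}\sum_{\rho\le R}\rho(R/\rho)^{2\alpha}\le C/|\xi|$. On the rest
of $Z_2$ we have $r(\xi-\zeta)\ge|\xi|/2+|k-k'|^{1/3}$, so
$J^{2\alpha}\le CR/|\xi|$. That part contributes at most
\[
 \frac C{|\xi|}\int_\R\frac{dk'}{(|\xi|+|k-k'|^{1/3})^4}
 \int_{|(\eta',\ell')|\le|\xi|}\frac{d\eta'd\ell'}{|(\eta',\ell')|}\le\frac C{|\xi|}.
\]

\emph{Step 3: the third bound.}
Since $|\ell|\le|\ell'|+|\ell-\ell'|$,
\[
 |\ell|\,w_3(\zeta)w_3(\xi-\zeta)
 \le\frac{w_3(\xi-\zeta)}{r(\zeta)}+\frac{w_3(\zeta)}{r(\xi-\zeta)} .
\]
The region $Z_1$ contributes at most
$C\sum_{\rho\le R}(R^{-4}\rho^4+R^{-1}\rho)(R/\rho)^{2\alpha}\le C$. The region
$Z_2$ is symmetric. By \eqref{eq:shell23}, $Z_3$ contributes at most
$C\sum_{\rho\le1}\rho\le C$.

\emph{Step 4: proof of \eqref{eq:conv-gain}.}
Now $|\ell|\simeq R$. Where $r(\xi-\zeta)\ge|\ell|/2$, subadditivity gives
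$r(\xi-\zeta)\ge c\max\{R,r(\zeta)\}$. This region contributes at most
$C\sum_\rho\rho^2\max\{R,\rho\}^{-4}\le CR^{-2}$ to $w_3*w$. In its complement
$|\ell'|\ge|\ell|/2$, so $w_3(\zeta)\le CR^{-2}$. By \eqref{eq:shell} the
complement contributes at most $C/R$.

For $w_3*w_3$ we may assume by symmetry that $|\ell-\ell'|\ge|\ell|/2$. For
$\zeta\in\Sigma_\rho$ we then have
$w_3(\xi-\zeta)\le C\min\{(R\rho)^{-1},\rho^{-4}\}$. Hence
\[
 w_3*w_3\le C+C\sum_{\rho\le1}\min\{\rho/R,\rho^{-2}\}\le CR^{-2/3}.\qedhere
\]
\end{proof}

\subsection{The quadratic stress}

\begin{proof}[Proof of Proposition~\ref{prop:bil}]
We estimate $u\cdot\nabla v$ when one factor has norm one in $\cX_0$ and the
other has norm one in $\cX$. The argument does not depend on which is which.

\emph{Step 1: two low frequencies.}
Let $N=u^\lo\cdot\nabla v^\lo$. Then
\[
 \hat N_i=\frac{\sqrt{-1}}{(2\pi)^3}\bigl(k\,\hat u^\lo_1*\hat v^\lo_i
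 +\eta\,\hat u^\lo_2*\hat v^\lo_i+\ell\,\hat u^\lo_3*\hat v^\lo_i\bigr).
\]
We use \eqref{eq:mod-down} for each factor, and \eqref{eq:theta} to move the
weight to the frequency $\xi$. After division by $\theta(t,r)$,
Lemma~\ref{lem:conv} bounds the terms by constant multiples of
\begin{align*}
 |k|\,(w\circledast w)&\le C|k|\,rw\le C&&\text{(first term)},\\
 |\xi|\,(w_2\circledast w)&\le C&&\text{(second term, and third term with }i=2),\\
 |\ell|\,(w_3\circledast w_3)&\le C&&\text{(third term with }i=3),\\
 |\ell|\,(w\circledast w)&\le C(1+\ep^2|\ell|r^{-3})&&\text{(third term with }i=1).
\end{align*}
Only $\hat N_1$ can be unbounded, and its singularity is the one that
\eqref{eq:mod-up} allows. Hence $|\hat N|_\xi\le Cr^2\theta$. Also $\hat N$ is
supported in $|\xi|\le2$, so $\|N^\hi\|_{L^2}\le C\vt$.

\emph{Step 2: at least one high frequency.}
Let $\Theta=u\otimes v-u^\lo\otimes v^\lo$. For a field of norm one in $\cX$,
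\eqref{eq:mod-down} and \eqref{eq:L1} give
\[
 \|\hat v^\lo\|_{L^1}+\|\hat v^\hi\|_{L^\infty}+\|v^\hi\|_{H^1}\le C\vt .
\]
For a field of norm one in $\cX_0$ the same holds with $1$ in place of $\vt$.
Young's inequality gives $\|\hat\Theta\|_{L^\infty}\le C\vt$. By
\eqref{eq:mod-up}, $N'=u\cdot\nabla v-N$ then satisfies
$|\hat N'|_\xi\le Cr^2|\xi|\vt\le Cr^2m\theta$. Finally,
\[
 \|N'\|_{L^2}\le\|u^\lo\|_{L^\infty}\|\nabla v^\hi\|_{L^2}
 +\|u^\hi\|_{L^2}\|\nabla v^\lo\|_{L^\infty}
 +\|u^\hi\|_{L^3}\|\nabla v^\hi\|_{L^6},
\]
and the right side is bounded in $L^2_\vt$. This proves the first assertion.

With $\theta=\vt=1$, the pointwise bounds above use only the norms in $X$.
Moreover $\Theta\in L^2$. Also $N\in L^2$, because
$(\ep^2|\ell|r^{-3})^2\le w$. This proves \eqref{eq:bil-static}.
\end{proof}

\section{Energy estimates and the boundary condition}\label{sec:energy}

We use the following standard facts; see \cite{Heywood80} and
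\cite[Chapters~III and~IV]{Sohr}. The Stokes operator $\mathsf A$ on
$L^2_\sigma(\Omega)$ is self-adjoint and nonnegative. Its form domain is
$\{\phi\in H^1_0(\Omega):\nabla\cdot\phi=0\}$, and
\begin{equation}\label{eq:H2}
 \|\nabla^2\phi\|_{L^2(\Omega)}\le C\bigl(\|\mathsf A\phi\|_{L^2}+\|\nabla\phi\|_{L^2}\bigr)
 \qquad(\phi\in D(\mathsf A)).
\end{equation}
For a datum in the form domain and a right side in $L^2(0,T;L^2_\sigma)$, the
Stokes evolution problem has a unique solution in
$L^2(0,T;D(\mathsf A))\cap H^1(0,T;L^2_\sigma)$.

\subsection{The damped Stokes problem}

Let $\cH'$ be the closed subspace of those $h\in\cH$ with $h(0)=0$ on $K$.
For $h\in\cH'$, let $h^\sharp$ be the solenoidal field on $\R^3$ determined by
\[
 (\pt-\Delta+\mu)h^\sharp+\nabla\mathsf p=0\ \text{ in }\Omega,\qquad
 h^\sharp=h\ \text{ on }K,\qquad h^\sharp(0)=0 .
\]

\begin{Lem}\label{lem:damped}
The field $h^\sharp$ lies in $C([0,\infty);H^1)$. If $\|h\|_\cH=1$, then
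\begin{gather}
 \|\mu h^\sharp\|_{L^2_\vt L^2}\le C\mu^{1/2},\qquad
 \mu|\hat h^\sharp(t,\xi)|\le C(1+r)\frac{\mu^{1/2}}{\mu^{1/2}+r}\,\vt(t),\label{eq:sharp1}\\
 \|h^\sharp\|_\cX+\|h^\sharp\|_\cY\le C_\mu,\qquad
 \|Ah^\sharp\|_\cY\le C_\mu\bigl(\ep^2+\|V\|_{L^\infty}\bigr).\label{eq:sharp2}
\end{gather}
\end{Lem}

\begin{proof}
\emph{Step 1: energy bounds.}
Put $h^\sharp=\cE h+\phi$, with $\phi=0$ on $K$. Then
$\pt\phi+\mathsf A\phi+\mu\phi$ is the projection onto $L^2_\sigma(\Omega)$ of
$H=-(\pt-\Delta+\mu)\cE h$. The datum $\phi(0)=-\cE h(0)$ lies in the form
domain. The field $H$ is supported in $B$ and
$\|H\|_{L^2_\vt L^2}\le C$. By the Sobolev inequality,
$|\int H\cdot\phi|\le C\|H\|\|\nabla\phi\|$, where norms without a subscript
are those of $L^2$. Testing with $\phi$ and with $\pt\phi$ gives
\[
 \frac d{dt}\|\phi\|^2+\|\nabla\phi\|^2+2\mu\|\phi\|^2\le C\|H\|^2,\qquad
 \frac d{dt}\bigl(\|\nabla\phi\|^2+\mu\|\phi\|^2\bigr)+\|\pt\phi\|^2\le\|H\|^2 .
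\]
So $\mathsf e=(2+\mu)\|\phi\|^2+\|\nabla\phi\|^2$ satisfies
\[
 \mathsf e'+\mu\mathsf e+\|\nabla\phi\|^2+\mu\|\phi\|^2+\|\pt\phi\|^2\le C\|H\|^2 .
\]
Integrate with the weight $\mu e^{-\mu(t-s)}$. By \eqref{eq:trace},
$\mu\mathsf e(0)\le C$. Using \eqref{eq:window}, \eqref{eq:H2} and the
equation, we obtain
\begin{equation}\label{eq:sharp-energy}
 \mu^{1/2}\|h^\sharp\|_{L^\infty_\vt H^1}+\mu^{1/2}\|h^\sharp\|_{L^2_\vt L^2}
 +\|\pt h^\sharp\|_{L^2_\vt L^2}+\|\nabla h^\sharp\|_{L^2_\vt(L^2\cap L^6)}\le C .
\end{equation}
This contains the first bound in \eqref{eq:sharp1}.

\emph{Step 2: the force exerted by the body.}
Define a distribution $f(t)$, supported in $\overline B$, by
\[
 \langle f,\varphi\rangle=\int(\pt h^\sharp+\mu h^\sharp)\cdot\cE\varphi
 +\nabla h^\sharp:\nabla\cE\varphi .
\]
Put $\mathsf n=\|\pt h^\sharp\|+\|\nabla h^\sharp\|$, so that
$[\mathsf n]\le C\vt$. Then $|\langle f,\varphi\rangle|\le C\mathsf n\|\varphi\|_{H^1(B)}$.
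Hence
\begin{equation}\label{eq:f}
 \|f\|_{H^{-1}}+\|yf\|_{H^{-1}}\le C\mathsf n,\qquad
 |\hat f|+|\partial_\eta\hat f|\le C(1+|\xi|)\,\mathsf n .
\end{equation}
If $\varphi\in C_c^\infty(\R^3)$ is solenoidal, then $\varphi-\cE\varphi$ is a
test field. So $h^\sharp$ solves the damped Stokes system on all of $\R^3$
with force $f$, that is,
\begin{equation}\label{eq:sharp-rep}
 \hat h^\sharp(t,\xi)=\int_0^te^{-(t-s)(\mu+|\xi|^2)}P(\xi)\hat f(s,\xi)\,ds .
\end{equation}
The Cauchy--Schwarz inequality gives
$|\hat h^\sharp|\le C(1+|\xi|)\mu^{-1/2}(\mu+|\xi|^2)^{-1/2}[\mathsf n]$. Since
$\ep\le\mu^{1/2}$, we have $\mu^{1/2}+r\le C(\mu^{1/2}+|\xi|)$. This proves
the second bound in \eqref{eq:sharp1}. In particular
$|\hat h^\sharp|\le C_\mu\vt$. Together with \eqref{eq:mod-up} and
\eqref{eq:sharp-energy}, this gives the first bound in \eqref{eq:sharp2}.
Here we use $\|\nabla(h^\sharp)^\lo\|_{L^6}\le C\|\nabla h^\sharp\|$.

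\emph{Step 3: the unbounded drift.}
The Fourier transform of $y\partial_xh^\sharp$ is $-k\partial_\eta\hat h^\sharp$.
Differentiate \eqref{eq:sharp-rep}, and use $|k\partial_\eta P|\le C$ and
$|k\eta|\tau e^{-\tau|\xi|^2/2}\le C$. This gives
\[
 |k\partial_\eta\hat h^\sharp|\le C\int_0^te^{-(t-s)(\mu+|\xi|^2/2)}
 \bigl(|\hat f|+|\xi||\partial_\eta\hat f|\bigr)\,ds .
\]
By Cauchy--Schwarz and \eqref{eq:f}, the right side is at most
$C_\mu(1+|\xi|)\vt$.

For the $L^2$ bound, multiply by $e^{\mu t/2}$ and apply Young's inequality
in time for each $\xi$. The kernel has $L^1$ norm
$2/(\mu+|\xi|^2)\le C_\mu(1+|\xi|)^{-2}$. So \eqref{eq:f} gives
$[\,\|y\partial_xh^\sharp\|\,]\le C_\mu[\mathsf n]$. By \eqref{eq:mod-up},
$\|y\partial_xh^\sharp\|_\cY\le C_\mu$. The fields $\nabla h^\sharp$ and
$h^\sharp_2e_1$ are bounded in $\cY$ by Steps 1 and 2. This proves the last
bound.
\end{proof}

\subsection{Reflection at the body}

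\begin{proof}[Proof of Proposition~\ref{prop:lin}]
We look for a solution of the form
\[
 u=h^\sharp+\G\bigl(u_\ini,\;g+(\mu-A)h^\sharp\bigr),\qquad h\in\cH' .
\]
Adding the equations of the two terms shows that $u$ satisfies the equation
in \eqref{eq:lin}, and $u(0)=u_\ini$. The condition $u=u_*$ on $K$ holds if
\begin{equation}\label{eq:reflect}
 h+\mathsf Rh=u_*-\G(u_\ini,g)|_B,\qquad
 \mathsf Rh:=\G\bigl(0,(\mu-A)h^\sharp\bigr)\big|_B .
\end{equation}
The right side lies in $\cH'$, by the compatibility condition, and has norm
at most $C_\mu D$. Also $\mathsf Rh(0)=0$. It remains to show that
$\mathsf R$ is small on $\cH'$.

Let $\|h\|_\cH=1$ and $u^\flat=\G(0,\mu h^\sharp)$. The function
$M(r)=(1+r)\mu^{1/2}/(\mu^{1/2}+r)$ is moderate, uniformly in $\mu$. By
\eqref{eq:sharp1}, \eqref{eq:mod-up} and Lemma~\ref{lem:duhamel}, we have
$|\hat u^\flat|_\xi\le CM\theta$. Then \eqref{eq:mod-down}, \eqref{eq:shell} and
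\eqref{eq:theta} give
\[
 \int_{|\xi|\le1}|\hat u^\flat|\le C\vt\sum_{\rho\le2}
 \frac{\rho\,\mu^{1/2}}{\mu^{1/2}+\rho}\Bigl(1+\frac{\mu^{1/2}}\rho\Bigr)^{2\alpha}
 \le C\mu^{1/2}(1+|\log\mu|)\,\vt .
\]
The other two terms in \eqref{eq:local} are at most $C\mu^{1/2}$, by
\eqref{eq:high} and the first bound in \eqref{eq:sharp1}. The part of
$\mathsf R$ that contains $A$ is bounded by Corollary~\ref{cor:whole} and
\eqref{eq:sharp2}. Altogether,
\[
 \|\mathsf R\|_{\cH'\to\cH'}\le C\mu^{1/2}(1+|\log\mu|)
 +C_\mu\bigl(\ep^2+\|V\|_{L^\infty}\bigr).
\]
Fix $\mu$ so that the first term is at most $\frac14$, both for
$(\alpha,\beta)$ and for $(0,0)$. Then fix $c_*\le\mu$ so that the second
term is at most $\frac14$ in both cases. The same Neumann series solves
\eqref{eq:reflect} for both weights, and $\|h\|_\cH\le CD$. This defines
$\mathsf L$.

The bound in $\cX$ follows from \eqref{eq:sharp2} and
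Corollary~\ref{cor:whole}. For \eqref{eq:refined}, apply Lemma~\ref{lem:prop}
to $S(t,0)u_\ini$ and Lemma~\ref{lem:duhamel} to the Duhamel term. The
remaining term satisfies
$|\hat h^\sharp|_\xi\le Cr^2\vt D\le Cm\theta\min\{1,r^2\}D$.
\end{proof}

\appendix

\section{Uniqueness}\label{app:unique}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Let $\tilde u=u-u'$ and $N=u\cdot\nabla\tilde u+\tilde u\cdot\nabla u'$, and
fix $T$. By \eqref{eq:bil-static}, $N\in L^\infty(0,T;H^{-1})$. Define
$f\in L^2(0,T;H^{-1})$, supported in $\overline B$, by
\begin{equation}\label{eq:f-general}
 \langle f,\varphi\rangle=\int(\pt\tilde u+A\tilde u+N)\cdot\cE\varphi
 +\nabla\tilde u:\nabla\cE\varphi .
\end{equation}
As in Lemma~\ref{lem:damped}, $\tilde u$ solves \eqref{eq:whole} with
$g=f-N$. Hence $\tilde u=\G(0,g)$.

Along each characteristic, \eqref{eq:vector} and $\xi\cdot\hat{\tilde u}=0$
give
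\[
 \frac12\frac d{dt}|\hat{\tilde u}|^2+|\xi|^2|\hat{\tilde u}|^2
 \le\ep^2|\hat{\tilde u}|^2+\operatorname{Re}\bigl(\hat g\cdot\overline{\hat{\tilde u}}\bigr).
\]
Young's and Gronwall's inequalities on each characteristic, followed by
integration in $\xi$, show that
$\tilde u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. We may then integrate the
inequality itself:
\[
 \tfrac12\|\tilde u(t)\|_{L^2}^2+\int_0^t\|\nabla\tilde u\|_{L^2}^2
 \le\int_0^t\bigl(\ep^2\|\tilde u\|_{L^2}^2+\langle f-N,\tilde u\rangle\bigr).
\]
Since $\tilde u=0$ on $K$, the field $\cE\tilde u(t)$ is a test field. So
$\langle f,\tilde u\rangle=0$ for almost every $t$. The transport term
$\langle u\cdot\nabla\tilde u,\tilde u\rangle$ vanishes, and
\[
 |\langle\tilde u\cdot\nabla u',\tilde u\rangle|
 \le\|\nabla(u')^\lo\|_{L^\infty}\|\tilde u\|_{L^2}^2
 +C\|\nabla(u')^\hi\|_{L^2}\|\tilde u\|_{L^2}^{1/2}\|\nabla\tilde u\|_{L^2}^{3/2}.
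\]
The norms of $u'$ are bounded on $[0,T]$. Gronwall's inequality gives
$\tilde u=0$.
\end{proof}

\section{The wake of the limiting flow}\label{app:wake}

\begin{proof}[Proof of Proposition~\ref{prop:wake}]
Constants here may depend on $\ep$ and $u$. Put $N=u\cdot\nabla u$, and define
$f$ by \eqref{eq:f-general} with $u$ in place of $\tilde u$. Then $\hat f$ is
continuous and $|\hat f|\le C(1+|\xi|)$. Since $U\cdot\nabla U=0$, and $v=0$ on
$K$, formula \eqref{eq:force} with $\psi=\cE e$ gives $\hat f(0)=-F$.

The field $u$ solves \eqref{eq:whole} with $g=f-N$, and
$|\hat g|_\xi\le Cr^2m$ by \eqref{eq:bil-static}. Let $t\to\infty$ in
$u=\G(u,g)(t)$. By Lemma~\ref{lem:prop},
\[
 \hat u(\xi)=\int_0^\infty\widehat{S(s,0)g}(\xi)\,ds,\qquad
 |\widehat{S(s,0)g}|\le Cr^2mw\,e^{-csr^2}.
\]
We use this formula to define $\hat u$ at every $\xi$ with $k\ell\ne0$.

Fix such a $\xi$, and put $s=L^2\sigma$. Then $(\xi^L)_s=(\xi_\sigma)^L$. At
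this frequency $r\simeq|\ell|/L\simeq L^{-1}$, for fixed $\sigma$. We estimate
$\hat N$ there as in the proof of Proposition~\ref{prop:bil}, now using
\eqref{eq:conv-gain} and $w_2\le Cw_3$. The part with a high frequency is
$O(L^{-1})$, and we get
\[
 |\hat N_2|+|\hat N_3|\le C\bigl(L^{-3}L^2+L^{-1}L^{2/3}\bigr),\qquad
 |\hat N_1|\le C\bigl(1+L^{-1}L^2\bigr).
\]
With $\eta_\sigma=\eta+\ep^2k\sigma$, it follows that
\[
 q(\hat g)=-L^{-2}\bigl(\ell(\ell F_2-\eta_\sigma F_3)+o(1)\bigr),\qquad
 \varpi(\hat g)=O(1).
\]
The phase of $E$ is $-V_1k\sigma/L$, which tends to zero. Hence
\[
 E\to e^{-\Lambda_0},\quad L^{-4}I\to I_0,\qquad
 \Lambda_0=\int_0^\sigma(\eta_\tau^2+\ell^2)\,d\tau,\quad
 I_0=\int_0^\sigma\frac{d\tau}{\eta_\tau^2+\ell^2}.
\]
Insert these limits into \eqref{eq:two-level} and \eqref{eq:invert}. Only the
term containing $I$ is of order $L^2$, and
\[
 L^{-2}\bigl(\widehat{S(L^2\sigma,0)g}\bigr)_1(\xi^L)\longrightarrow
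 \ep^2e^{-\Lambda_0}I_0\,\ell(\ell F_2-\eta_\sigma F_3).
\]
The left side is at most $Ce^{-c\sigma}$, locally uniformly on $\{\ell\ne0\}$.
By dominated convergence, first in $\sigma$ and then in $\xi$,
\[
 L^{-4}\hat u_1(\xi^L)\longrightarrow\Psi(\xi)
 :=\ep^2\ell\int_0^\infty e^{-\Lambda_0}I_0\,(\ell F_2-\eta_\sigma F_3)\,d\sigma
\]
in $L^2_{\rm loc}(\{\ell\ne0\})$. The function $\Psi$ is continuous there. At
$k=0$ we have $\Lambda_0=\sigma(\eta^2+\ell^2)$ and
$I_0=\sigma/(\eta^2+\ell^2)$, which gives the stated value.
\end{proof}

It remains to justify Remark~\ref{rem:lift}. The Stokes resistance matrix
$\mathcal R$ is defined as follows. Let $\bar u\in L^6$, with
$\nabla\bar u\in L^2$, be the unique solenoidal field that solves the steady
Stokes system in $\Omega$ and equals $-e$ on $K$. Then $\mathcal Re$ is the
force that $\bar u$ exerts on $K$.

\begin{Lem}\label{lem:stokes}
Let $u_\infty$ be the steady flow of Theorem~\ref{thm:start} for $V=V_1e_1$,
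and let $F$ be its force. Then $F/V_1\to\mathcal Re_1$ as $V_1\to0$ and
$\ep^2/V_1\to0$.
\end{Lem}

\begin{proof}
Taking $u_\ini=-\cE U$ shows that $\|u_\infty\|_X\le C(\ep^2+|V_1|)$. So along
a subsequence $u_\infty/V_1$ converges weakly in $H^1_{\rm loc}$ to some
$\bar u$. The drift and the nonlinear term disappear in the limit. Thus
$\bar u$ solves the Stokes system in $\Omega$ and equals $-e_1$ on $K$.

We have $\int_{|\xi|\le\ep}w\le C\ep$, and $w\le2|\xi|^{-2}$ for $|\xi|\ge\ep$.
Hence the Fourier transform of $\bar u$ is a function bounded by
$C|\xi|^{-2}$ for $|\xi|\le1$. Also $\bar u^\hi\in H^1$. Therefore
$\bar u\in L^6$ and $\nabla\bar u\in L^2$, which identifies $\bar u$. Divide
\eqref{eq:force} by $V_1$ and pass to the limit.
\end{proof}

\end{document}
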